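# Exact Latency and Optimal Network Cost of Random Circuits in Fault-Tolerant Distributed Quantum Computing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of networked surface-code processors show several operating regimes, but they cannot tell which of these belong to the architecture and which to the compiler. We answer this for long uniformly random circuits on processors with all-to-all internal connectivity. For static placements we find the optimal makespan to leading order, and a scheduler that attains it. The makespan can jump when a circuit first overflows one processor only if entanglement generation takes more than 2.805 syndrome rounds. We then allow qubits to migrate. If a fraction $\delta$ of the qubits overflows into a second processor, the least number of network operations per gate is $(2+o(1))\,\delta/\ln(1/\delta)$ as $\delta\to0$. This is a factor $\ln(1/\delta)$ below the best static placement. For a network of many equal processors, we show that migration saves only a vanishing fraction. The lower bounds on network cost allow full lookahead and any valid gate order.

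## I. INTRODUCTION

A modular quantum computer spreads its logical qubits over several quantum processing units (QPUs). Each QPU must divide its surface-code patches between data and ancillas. More ancillas let more gates run at once, but they displace data onto other QPUs, where gates consume Bell pairs and take longer.

Kaur et al. [1] studied this tradeoff with a simulator that combines lattice-surgery timing, ancilla limits and network contention. As the ancilla count grows, they find a hard boundary for slow links, a soft boundary for intermediate links, and monotonic improvement for fast links. They note that the transition points depend on their heuristics. It therefore remains open what the optimal latency is, where its transitions lie, and how much of the network traffic is avoidable.

**Contributions.** We answer these questions asymptotically for the uniformly random workload with which Ref. [1] exhibits the three regimes.

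- We determine the optimal makespan over all static placements and schedules, for any fixed number of QPUs and any topology (Theorem 1).
- We derive the regimes from this formula, including an exact criterion for the hard boundary (Corollary 1).
- We prove that a simple migration rule beats every static placement on two QPUs by a factor $\ln(1/\delta)$. We also prove that its leading constant is optimal as $\delta\to0$ (Theorem 2).
- We prove that many equal QPUs need $1-o(1)$ network operations per gate, whatever the migration strategy (Theorem 3).

Section II reviews the logical operations and earlier work, and Section III fixes the model. Section IV treats static placements and Section V treats migration. Section VI concludes. The longer proofs are in the appendices.

## II. DISTRIBUTED LATTICE SURGERY

### A. Logical operations

We use the gate durations of Ref. [1]. Let $d$ be the code distance, $T_{\rm syn}$ the length of a syndrome round, and $T_{\rm EPR}$ the time to supply the Bell pairs for one round. Set $k=\max\{1,T_{\rm EPR}/T_{\rm syn}\}$, and measure time in units of $4dT_{\rm syn}$. A local CNOT then lasts 1, and a remote CNOT lasts

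$$\kappa=(1+k)/2 .$$

A patch can also be *moved* to another QPU. One prepares a fresh patch there, performs one remote merge and split, and measures out the old patch [2]. This takes time $k/2$ and uses as many Bell pairs as a remote CNOT. We call moves and remote gates *network operations*.

### B. Prior works

Recent protocols reduce the cost of one network operation, to $d^2$ Bell pairs per merge [3] and $d^2/2$ on average [4]. Distillation gives constant amortized cost when large buffers are available [5]. We count the operations themselves, so our savings combine with these.

Compilers that migrate qubits include time-sliced and multilevel partitioners [6–8]. Escofet et al. [9] bound the communication of random circuits, but their lower bound applies to mappers that ignore future gates. Latency has been studied numerically [1,10,11], also with entanglement distributed in advance [12].

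Our migration rule adapts an idea from distributed state-vector simulation, where gates on remotely stored qubits are deferred and the qubits are then exchanged in a batch [13,14]. What we add is its exact cost and the matching lower bound.

Branching random walks are a standard tool for synchronization delays [16,17]. The constant 4.311 below is the height constant of random binary search trees [15]. The jump in Corollary 1 is an instance of the anomalous spreading analyzed by Biggins [18].

## III. NETWORK ARCHITECTURE AND ASSUMPTIONS

### A. Resources

There are $P$ QPUs, each with all-to-all internal connectivity. A gate with control in QPU $i$ and target in QPU $j$ lasts $\tau_{ij}$, where $\tau_{ii}=1$ and $\tau_{ij}=\kappa$ for $i\ne j$. We treat it as one indivisible operation.

The gate runs in one of finitely many *modes* $f$, which specify its ancilla's QPU and its network path. Throughout its duration it holds $b_{fr}$ units of each resource $r$. The resources are the ancilla pools, communication modules, switches and links. A fat-tree is one instance of this description.

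### B. Workload and executions

The circuit has $N$ qubits and $G$ gates. Each gate acts on an independent, uniformly random ordered pair of distinct qubits. This is the case $w=\infty$ of Ref. [1]. We let $N\to\infty$ with $G/N^2\to\infty$ and $G\le N^{O(1)}$, holding $P$ and $k$ fixed. "With high probability" (w.h.p.) refers to this limit.

An *execution* runs every gate once, respects the gate order on each qubit, and may move qubits. Gates stand for a generic computation, so they are not commuted, merged or resynthesized. An execution without moves is *static*. We write $B$ for the number of network operations.

For the analysis, give the gates successive *stamps* $t(g)$ from a Poisson process of rate $N/2$. Each pair of qubits then receives gates at rate $1/(N-1)$, and each qubit at rate 1. Optimal costs cannot increase when final gates are deleted. We may therefore replace the circuit by the gates stamped in $[0,T]$, where $T=(1+o(1))2G/N$ is an integer.

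## IV. LATENCY UNDER STATIC PLACEMENT

### A. Optimal makespan

Suppose QPU $i$ holds $(x_i+o(1))N$ qubits with $x_i>0$, and resource $r$ has $c_rN$ units with $c_r>0$. Define the load

$$\rho(x)=\min_\pi\max_r\frac1{2c_r}\sum_{i,j}x_ix_j\tau_{ij}\sum_f\pi_{ij}(f)\,b_{fr},\tag{1}$$

where each $\pi_{ij}$ is a probability distribution on modes. Let $\lambda(\theta)$ be the leading eigenvalue of

$$M_{ij}(\theta)=x_je^{\theta\tau_{ij}}+\mathbf 1_{i=j}\Big(\sum_lx_le^{\theta\tau_{il}}-1\Big),\tag{2}$$

and set $v(x)=\inf_{\theta>0}\lambda(\theta)/\theta$.

**Theorem 1.** *W.h.p., the least makespan over all static placements with these occupation numbers, and over all schedules, is*

$$\big(\Lambda+o(1)\big)\frac{2G}{N},\qquad \Lambda=\max\{v(x),\rho(x)\}.$$

*Any placement with these occupation numbers that is chosen independently of the circuit attains it.*

The term $v$ is the growth rate of the critical path. Thus dependencies and contention do not compound under an optimal schedule, and only the larger of the two matters. The proof is in Appendix A.

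### B. Paced scheduling

The following scheduler attains $\Lambda$ to any desired accuracy. Fix a pace $V>\Lambda$.

1. Draw the stamps. Give each gate an independent mode from an optimal $\pi$ in Eq. (1).
2. Let $g',g''$ be the previous gates on the two qubits of $g$. Assign $g$ the start time
$$\sigma(g)=\max\{Vt(g),\ \sigma(g')+\tau(g'),\ \sigma(g'')+\tau(g'')\}.\tag{3}$$
3. If a resource would be overloaded during a unit time slot, pause. Let the running gates finish, run that slot's new gates in batches, and resume.

Releasing gates at a constant pace makes the demand on each resource nearly constant, so pauses are rare.

### C. Ancilla allocation

Consider two QPUs, each with $qN$ patches, where $q>1$. Each has $\alpha N$ ancillas and $\gamma N$ communication modules, and the fabric imposes no further limit. A remote gate may use an ancilla on either side. We fill the first QPU first, so the overflow fraction is $\delta=\max\{0,1+\alpha-q\}$. Assume $\delta\le1/2$.

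Let $\theta_0\approx0.7680$ be the positive root of $2(1-\theta)e^\theta=1$. Put

$$v_0=\frac1{1-\theta_0}\approx4.311,\qquad k_c=1+\frac{2\ln2}{\theta_0}\approx2.805 .$$

**Corollary 1.** *For $\delta=0$, $\Lambda=\max\{v_0,1/(2\alpha)\}$. For $\delta>0$,*

$$\Lambda=\max\Big\{v_\delta,\ \frac{(1-\delta)^2}{2\alpha},\ \frac{1+2(\kappa-1)\delta(1-\delta)}{4\alpha},\ \frac{\kappa\delta(1-\delta)}\gamma\Big\},\tag{4}$$

*where $v_\delta=v(1-\delta,\delta)$. As $\delta\downarrow0$, $v_\delta$ decreases to*

$$v_+=\begin{cases}v_0,&k\le k_c,\\[2pt] (\kappa-1)\big(2^{\kappa/(\kappa-1)}-1\big)/\ln2\ >\ v_0,&k>k_c.\end{cases}$$

*Proof.* For one QPU, $\lambda=2e^\theta-1$. The ratio $\lambda/\theta$ is least at $\theta_0$, where it equals $v_0$.

For two QPUs, the local gates give ancilla loads $(1-\delta)^2/2$ and $\delta^2/2$. The remote load $\kappa\delta(1-\delta)$ can be split freely between the two pools. The best split leaves the larger of the first local load and half the total. The remote load also falls on the communication modules. This gives Eq. (4).

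Diagonalizing Eq. (2) gives

$$\lambda=e^\theta+\tfrac12e^{\kappa\theta}-1+\sqrt{\big(e^\theta-\tfrac12e^{\kappa\theta}\big)^2+4\delta(1-\delta)e^\theta\big(e^{\kappa\theta}-e^\theta\big)} .$$

As $\delta\downarrow0$, this decreases to $\max\{2e^\theta-1,\ e^{\kappa\theta}-1\}$. For $\kappa>1$ the two branches cross at $\theta_c=\ln2/(\kappa-1)$. After division by $\theta$, the first branch decreases up to $\theta_0$ and the second always increases. The infimum is therefore attained at $\min\{\theta_0,\theta_c\}$. Finally, $\theta_c<\theta_0$ is equivalent to $k>k_c$. ∎

The three regimes now have exact descriptions.

- **Hard boundary.** $\Lambda$ jumps at $\alpha=q-1$ if and only if $v_+>\max\{v_0,1/(2(q-1))\}$. When $q-1\ge1/(2v_0)\approx0.116$, this is the condition $k>k_c$. The jump factors at $k=4,8,16$ are then 1.09, 1.68 and 3.00.
- **Soft boundary.** Otherwise, $\Lambda$ is continuous across the boundary.
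- **Monotonic.** If $k=1$ and $\gamma\ge1/(4v_0)$, adding ancillas never increases $\Lambda$.

Since $\Lambda\ge v_0$ always, every $\alpha$ between $1/(2v_0)$ and $q-1$ is optimal whenever that interval is nonempty.

## V. QUBIT MIGRATION

### A. Two QPUs

Suppose each of two QPUs holds at most $N-m$ data patches, where $m=\delta N$ and $\delta<1/3$. *Light-cone migration* keeps a set $A$ of $m$ qubits in QPU 2 and repeats the following epoch.

1. Set $X=A$ and scan the remaining gates in order.
2. If a gate avoids $X$, run it in QPU 1. Otherwise defer it and add its qubits to $X$.
3. Stop when $|X|=N-m$. If the circuit ends first, pad $X$ to this size.
4. Move the complement $A'$ of $X$ to QPU 2, and then move $A$ to QPU 1.
5. Run the deferred gates and replace $A$ by $A'$.

A gate run in step 2 shares no qubit with an earlier deferred gate. All deferred gates act within $X$, which is the content of QPU 1 after step 4. QPU 2 never holds more than $2m<N-m$ qubits. So this is a valid execution, with $2m$ moves per epoch and no remote gates.

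**Theorem 2.** *Fix $\delta<1/3$ and let $L=\ln(1/\delta)$.*

*(a) On every circuit of depth $D$, light-cone migration has $B\le2m\lceil D/s\rceil$, where $s$ is the largest integer with $2^sm<N-m$.*

*(b) On the random circuit, w.h.p., light-cone migration has*
$$B=\Big(\frac{2\delta}{\ln((1-\delta)/\delta)}+o(1)\Big)G,$$
*while the best static placement has $B=(2\delta(1-\delta)+o(1))G$.*

*(c) There are absolute constants $\delta_0,C>0$ such that, for $\delta\le\delta_0$, w.h.p. every execution has*
$$B\ge\big(2-CL^{-1/5}\big)\frac{\delta}{L}\,G .$$

*Proof of (a) and (b).* If the circuit is scanned layer by layer, $|X|$ at most doubles in each layer. Every epoch except the last therefore finishes at least $s$ further layers, which proves (a).

A random gate enlarges $X$ with probability $2|X|(N-|X|)/(N(N-1))$. The epoch lengths are thus independent sums of geometric variables, with mean

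$$\sum_{j=m}^{N-m-1}\frac{N(N-1)}{2j(N-j)}=(1+o(1))\,N\ln\frac{1-\delta}\delta\tag{5}$$

and variance $O(N)$. Chebyshev's inequality gives the cost of migration.

For a static placement with fraction $x\in[\delta,1-\delta]$ in QPU 2, a gate is remote with probability $2x(1-x)+o(1)$. Since $G\gg N$, a Chernoff bound holds simultaneously for all $2^N$ placements. ∎

Part (c) is proved in Appendix B. Together, the parts show that the optimum is $(2+o(1))\delta G/\ln(1/\delta)$ as $\delta\to0$.

Migration beats every static placement for $\delta\le0.21$. The sum in Eq. (5) is exact at finite size, and Table I evaluates it at a size used in Ref. [1].

**Table I.** Network operations per gate for long random circuits on $N=30$ qubits. The static entries are $2m(N-m)/(N(N-1))$.

| Overflow $m$ | Static | Light-cone migration |
|---|---|---|
| 1 | 0.067 | 0.020 |
| 2 | 0.129 | 0.052 |
| 4 | 0.239 | 0.147 |

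When communication modules are the bottleneck, the saving carries over to latency.

**Corollary 2.** *Let each QPU have $n_a$ ancillas and $n_c$ communication modules, with $n_c=o(n_a)$ and $n_c=o(N/\ln N)$. For $\delta\le\delta_0$, w.h.p. the least makespan over all executions is*

$$\big(1+O(L^{-1/5})\big)\frac{k\,\delta\,G}{n_cL}.$$

*Every static execution takes at least $(1-o(1))(1+k)\delta(1-\delta)G/n_c$.*

The proof is in Appendix C.

### B. Many QPUs

**Theorem 3.** *Fix $C\ge1$. Let $P$ be sufficiently large, and let each QPU hold at most $Q=CN/P$ data patches. W.h.p. every execution has*

$$B\ge\Big(1-O\Big(\frac{\ln\ln P}{\ln P}\Big)\Big)G .$$

Every static placement has $B\le G$, so static placement is asymptotically optimal in network cost here. The proof is in Appendix C.

## VI. CONCLUSION

For uniformly random circuits, the regimes observed in Ref. [1] persist under optimal static scheduling and have explicit boundaries. The traffic caused by a small overflow, however, can be reduced by a factor $\ln(1/\delta)$, and asymptotically by no more. In a large network of equal QPUs there is no comparable saving.

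The results are asymptotic, and the error term in Theorem 2(c) is small only for very small $\delta$. Theorem 1 follows Ref. [1] in generating entanglement while a gate runs. The bounds on $B$ do not depend on when entanglement is generated. Finite locality $w$, grid connectivity, compilers that use gate identities, and the choice of code distance are not covered.

## Appendix A: Proof of Theorem 1

### 1. Path estimate

A *path* starts on a qubit and runs backward through the stamps. At each gate it meets, it adds the gate's duration to its weight and continues on either of the two qubits.

Let $F_i(s)$ be the expected sum of $e^{\theta\cdot\text{weight}}$ over paths of stamp length $s$ from a qubit in QPU $i$. Conditioning on the first gate gives $F'=M_NF$ with $F(0)=\mathbf 1$. Here $M_N$ is Eq. (2) with $x_j$ replaced in row $i$ by $(N_j-\mathbf 1_{i=j})/(N-1)$, and $N_j$ is the occupation number of QPU $j$.

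The off-diagonal entries of $M$ are positive. So $\lambda$ is a simple eigenvalue, is analytic in $\theta$, and has a positive eigenvector. For $V>v$, choose $\theta>0$ with $\lambda(\theta)<\theta V$. Since $M_N\to M$, Markov's inequality gives constants $C,\zeta>0$ such that, for large $N$,

$$\Pr[\text{some such path has weight}\ge y]\le Ce^{(\theta V-\zeta)s-\theta y}.\tag{A1}$$

### 2. Upper bound

Fix $V>\Lambda$, and extend the gate process to all real stamps. The added gates are never executed. Those in the past supply the initial values in Eq. (3).

A *chain* is a sequence of gates with increasing stamps in which consecutive gates share a qubit. The delay $\Delta(g)=\sigma(g)-Vt(g)$ is

$$\Delta(g)=\max_{g_0,\dots,g_l=g}\Big[\sum_{i<l}\tau(g_i)-V\big(t(g)-t(g_0)\big)\Big]\ \ge 0,$$

where the maximum is over chains. Let $\Delta_R(g)$ be the same maximum restricted to $t(g)-t(g_0)\le R$.

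A chain with $t(g)-t(g_0)\in[j,j+1)$ lies on a path of length $j+1$ from one of the two qubits of $g$. Summing Eq. (A1) over $j$ gives, uniformly in large $N$,

$$\Pr[\Delta>y]=O(e^{-\theta y}),\qquad\Pr[\Delta\ne\Delta_R]=O(e^{-\zeta R}).\tag{A2}$$

In particular, w.h.p. all delays in $[0,T]$ are $O(\ln N)$. The schedule (3) therefore ends by time $VT+o(T)$.

**Loads.** Fix QPUs $i,j$, a mode $f$, and a bounded interval $I$. Gates of this kind have stamp intensity $(\nu+o(1))N$, where $\nu=x_ix_j\pi_{ij}(f)/2$. Let $Y$ count those with $\sigma(g)\in I$. Stationarity gives $\mathbb EY=(\nu+o(1))N|I|/V$.

Let $Y_R$ count those with $\Delta_R\le R$ and $Vt+\Delta_R\in I$. The two counts differ only through gates with $\Delta\ne\Delta_R$ or $\Delta>R$. By stationarity and Eq. (A2), $\mathbb E|Y-Y_R|\le\varepsilon_RN$, where $\varepsilon_R\to0$ as $R\to\infty$.

The Poisson Poincaré inequality [19] bounds the variance of a square-integrable function of the process by the expected integral, against the intensity, of the squared change caused by adding one point. An added gate can change $Y_R$ only if its stamp lies in a bounded interval. It then affects only itself and its descendants within stamp time $R$. Their number is dominated by a rate-one pure birth process started from two individuals, which has finite second moment. Hence $\operatorname{Var}Y_R=O_R(N)$. Letting $N\to\infty$ and then $R\to\infty$ shows that

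$$Y/N\to\nu|I|/V\quad\text{in probability.}$$

Choose $h>0$ with $1/h$ an integer and $(1+h)\rho<V$. A gate of duration $\tau\ge1$ that is running at some moment of $[z,z+h]$ started in $(z-\tau,z+h]$. This interval has length at most $(1+h)\tau$. So w.h.p. the use of resource $r$ throughout $[z,z+h]$ is at most

$$(1+h)c_r\rho N/V+o(N)<c_rN .$$

Each unit slot is therefore overloaded with the same probability $o(1)$. By Markov's inequality, w.h.p. only $o(T)$ slots are overloaded.

**Pauses.** Gates starting in one slot act on disjoint qubits, because each lasts at least 1. There are at most $N/2$ of them and every capacity is $\Theta(N)$, so $O(1)$ batches suffice. A pause thus costs $O(1)$ time.

Between pauses the relative start times are unchanged, so dependencies and capacities are respected. The makespan is at most $VT+o(T)$. Now let $V\downarrow\Lambda$.

### 3. Lower bound

By a Chernoff bound over all $P^N$ placements, w.h.p. each placement has $(x_ix_j/2+o(1))NT$ gates from QPU $i$ to QPU $j$. The mode frequencies of any schedule define a feasible $\pi$ in Eq. (1). Integrating resource use over time shows that the makespan is at least $(\rho-o(1))T$.

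It remains to find a chain of total duration about $vT$. Consider the branching process in which a particle of type $i$, at rate $x_j$, gains weight $\tau_{ij}$ and splits into types $i$ and $j$. Start it from one particle of type 1. Let $\mu_s$ be the mean measure of the weights of type-1 particles at time $s$. For every real $\theta$,

$$\int e^{\theta y}\mu_s(dy)=\big(e^{sM(\theta)}\big)_{11}=e^{s\lambda(\theta)+O(1)}.$$

Thus $\lambda$ is convex. Because $\lambda$ is finite and differentiable everywhere, the Gärtner–Ellis theorem [20] gives

$$\liminf_{s\to\infty}s^{-1}\ln\mu_s([ws,\infty))\ge\lambda(\theta)-\theta\lambda'(\theta)\qquad\text{for }w<\lambda'(\theta).$$

Since $\lambda\ge2e^\theta-1$ for $\theta>0$, the infimum defining $v$ is attained at some $\theta_*>0$, and $\lambda'(\theta_*)=v$. The function $\lambda-\theta\lambda'$ is analytic and nonincreasing on $[0,\infty)$. It equals 1 at zero and vanishes at $\theta_*$, so it is positive on $[0,\theta_*)$. Hence for each $w<v$ there is an $s$ with $\mu_s([ws,\infty))>1$.

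Fix $\varepsilon>0$. By the law of large numbers, there is a $K$ with the following property. With probability at least $1-\varepsilon$, $K$ independent copies of the process together produce at least $K$ type-1 particles of weight at least $ws$ at time $s$.

Now fix a placement and divide the stamps into blocks of length $s$. Maintain $K$ qubits of QPU 1, each at the end of a chain of duration at least $H$, starting with $H=0$. Within one block, the probability that a gate joins two qubits already in their forward light cones tends to zero. The cones therefore converge in law to $K$ independent branching processes.

So with probability at least $1-2\varepsilon$, we can select $K$ qubits of QPU 1 for which $H$ increases by $ws$. Otherwise we keep the old qubits and the old $H$. This probability bound holds conditionally on all earlier blocks. The final $H$ is thus at least $(1-3\varepsilon)wT$, except with probability $e^{-\Omega(T)}$.

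Since $T/N\to\infty$, the bound holds for all placements at once. Let $\varepsilon\downarrow0$ and $w\uparrow v$. ∎

## Appendix B: Proof of Theorem 2(c)

The proof divides an execution into windows, each costing about $2\delta N$ operations. It then shows that a window advances through the stamps by at most about $2L$ on average.

Throughout, $L$ is a sufficiently large constant, and

$$\varepsilon=L^{-1/5},\qquad J=L^{1/2},\qquad n=\lceil\delta N/L^3\rceil,\qquad\omega=\frac{(n-1)(N-n+1)}{N-1}.$$

For large $N$ we have $(1-1/L)n\le\omega\le n$ and $\ln\binom Nn\le n(L+3\ln L+1)$. An *integer interval* is an interval with integer endpoints.

### 1. Separation

Let $A,A'$ be disjoint sets of $n$ qubits, and let $a<b$. Say that $(A,a)$ is *separated* from $(A',b)$ if the forward light cone of $A$, grown using the gates stamped in $(a,b)$, does not reach $A'$.

**Lemma 1.** *The probability of separation is at most $\binom Nn e^{-\omega(b-a)}$.*

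*Proof.* A cone of size $X$ grows without reaching $A'$ at rate $X(N-n-X)/(N-1)$. It reaches $A'$ at rate $Xn/(N-1)$.

Let $h(X)=1/\binom{X-1}{n-1}$, and set $h=0$ once $A'$ is reached. Since $h(X+1)/h(X)=(X-n+1)/X$, the generator applied to $h$ equals

$$\frac{(N-n-X)(X-n+1)-X(N-X)}{N-1}\,h(X)=-\Big(\omega+\frac{X-n+1}{N-1}\Big)h(X)\le-\omega h(X).$$

As $h(n)=1$, the mean of $h$ at stamp $b$ is at most $e^{-\omega(b-a)}$. On the event of separation, $h\ge1/\binom Nn$. ∎

### 2. Properties of the random circuit

A *record* of length $K$ is a sequence $(W_j,p_j,p'_j)_{j\le K}$. Each $W_j$ is a set of $n$ qubits, consecutive sets are disjoint, and $p_j,p'_j$ are integers in $[0,T]$. We require:

- (i) At most $Jn$ gates stamped in $(p_j+1,p'_j-1)$ touch $W_j$.
- (ii) If $p'_j<p_{j+1}$, then $(W_j,p'_j)$ is separated from $(W_{j+1},p_{j+1})$.

**Lemma 2.** *W.h.p. all of the following hold.*

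*(P1) No two disjoint $n$-sets are separated across an integer interval of length $\lceil4L\rceil$.*

*(P2) Suppose $S'\subseteq U$, $|S'|\ge\varepsilon\delta N/2$, and $|U|\le\min\{J|S'|,2N/3\}$. Then every integer interval of length $\lceil L^2\rceil$ in $[0,T]$ contains more than $|S'|$ gates between $S'$ and the complement of $U$.*

*(P3) If $\delta N\le|U|\le2\sqrt\delta N$, then at most $3|U|$ gates lie within $U$ in any integer interval of length $\lceil2L^2\rceil$.*

*(P4) Every record has $p'_K-p_1\le(2+\varepsilon)LK$.*

*Proof.* For (P1)–(P3) there are only polynomially many intervals and set sizes. It suffices to bound the failure probability for each by $e^{-\Omega(N)}$.

For (P1), Lemma 1 gives the bound $\binom Nn^3e^{-4L\omega}\le e^{-n}$.

For (P2), the gate count is Poisson with mean at least $|S'|L^2/3$. It is at most $|S'|$ with probability at most $e^{-|S'|L^2/24}$. The number of choices of the two sets is at most $(2eN/|U|)^{|U|}\le e^{2LJ|S'|}$, and $LJ\ll L^2$.

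For (P3), the mean is at most $2L^2|U|^2/N$. The Poisson upper tail and a union bound give

$$(eN/|U|)^{|U|}\,(2L^2|U|/N)^{3|U|}\le(32eL^6\delta)^{|U|}.$$

For (P4), fix the sets and times. List the times as $p_1,p'_1,p_2,\dots,p'_K$, and let $R_i$ be the maximum of the first $i$ entries. The intervals $(R_i,R_{i+1})$ are disjoint, and their lengths $s_i$ sum to at least $p'_K-p_1$. Each nonempty one ends at entry $i+1$ and starts no earlier than entry $i$.

For odd $i$, condition (i) restricts the gates in $(R_i+1,R_{i+1}-1)$. Gates touch an $n$-set at rate at least $\omega$. A Poisson variable $Z$ of mean $\mu$ satisfies

$$\Pr[Z\le Jn]\le L^{Jn}\,\mathbb EL^{-Z}=L^{Jn}e^{-(1-1/L)\mu}.$$

So this restriction has probability at most $\exp[-(1-1/L)\omega s_i+2n+Jn\ln L]$.

For even $i$, condition (ii) implies separation across $(R_i,R_{i+1})$, because starting a cone later only shrinks it. This has probability at most $\binom Nne^{-\omega s_i}$.

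Both bounds are trivially valid for empty intervals. The events concern disjoint stamp intervals, so they are independent. There are at most $\big(\binom Nn(T+1)^2\big)^K$ choices of sets and times. The expected number of records of length $K$ that violate (P4) is therefore at most

$$\exp\Big(-nK\big[(1-2/L)(2+\varepsilon)L-2L-O(J\ln L)\big]\Big)\le e^{-nK},$$

because $\varepsilon L\gg J\ln L$. The sum over $K\ge1$ tends to zero. ∎

The rest of the proof is deterministic.

### 3. Position of an execution

Order the operations by start time. A move reserves its destination patch when it starts, so we may treat operations as instantaneous without violating capacities.

At any moment, let $t_u^-$ be the stamp of the last executed gate on qubit $u$, or 0 if there is none. Let $t_u^+$ be the stamp of its next gate, or $T$ if there is none. For disjoint $n$-sets and $a<b$,

$$t_u^-\le a\ \text{ on }A\quad\text{and}\quad t_u^+\ge b\ \text{ on }A'\quad\Longrightarrow\quad(A,a)\text{ is separated from }(A',b).\tag{B1}$$

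Indeed, every gate in the cone is unexecuted, while every gate on $A'$ stamped before $b$ has been executed.

The *position* $z$ is the least nonnegative integer such that at least $n$ qubits have $t_u^-\le z$. Fewer than $n$ qubits have $t_u^-\le z-1$. By (B1) and (P1), fewer than $2n$ have $t_u^+\ge z+5L$. So all but $3n$ qubits are *typical*, meaning that

$$z-1\le t_u^-\le t_u^+\le z+5L .$$

The position starts at 0 and ends at $T-5L$ or later.

### 4. Windows

Charge 1 for a remote gate. Charge $2-\varepsilon$ for a move out of the QPU that holds fewer qubits, and $\varepsilon$ for any other move. A move of the first kind lowers the smaller occupation number by one, and any other move raises it by at most one. Moves of the first kind therefore outnumber the others by at most $N/2$. The total charge is at most $B+N$.

Divide the execution into consecutive windows. At the start of a window, let $S$ be the set of qubits in the less occupied QPU, so that $\delta N\le|S|\le N/2$.

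- If $|S|\le\sqrt\delta N$, the window is *ordinary*. It is the longest run of operations with charge at most $(2-4\varepsilon)\delta N$.
- Otherwise the window is *wide*. It is the longest run with charge at most $\delta L^3N$.

Let $U$ be the set of qubits that occupy that QPU at some time during the window. Let $z,z'$ be the initial and final positions.

**Every window has $z'-z\le L^2+6L$.**

An ordinary window has at most $2\delta N/\varepsilon$ moves. Hence $|U|\le\min\{3|S|/\varepsilon,\ 2\sqrt\delta N\}$, and the less occupied QPU stays the same.

Call a qubit of $S$ *quiet* if it never leaves and takes part in at most one remote gate. Every other qubit of $S$ accounts for charge at least $2-\varepsilon$, through its first departure or through two remote gates while it is resident. No charge is counted twice, since a remote gate has only one qubit in this QPU. So at most $(1-\varepsilon)\delta N$ qubits of $S$ are not quiet.

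Let $S'$ be the quiet qubits that are typical at both ends of the window. Then

$$|S'|\ge\varepsilon|S|-6n\ge\varepsilon|S|/2,\qquad|U|\le6|S'|/\varepsilon^2\le J|S'|.$$

A wide window has at most $\delta L^3N/\varepsilon\le|S|/4$ moves. Let $S'$ be the qubits of $S$ that do not move and are typical at both ends. Then $|S'|\ge|S|/2$ and $|U|\le5|S|/4\le2N/3$. The window has at most $\delta L^3N\le|S'|$ remote gates.

In both cases, $S'$ and $U$ meet the hypotheses of (P2), and at most $|S'|$ remote gates touch $S'$. Suppose $z'-z>L^2+6L$. Then $[z+5L,z'-1]$ contains an integer interval of length $\lceil L^2\rceil$. Every gate on $S'$ stamped in this interval runs during the window. Those that join $S'$ to the complement of $U$ are remote, which contradicts (P2).

**Consecutive ordinary windows yield a record.**

The gates that an ordinary window runs on $S'$ have stamps in $[z-1,z'+5L]$. This lies in an integer interval of length $\lceil2L^2\rceil$. The local ones lie within $U$, so by (P3) there are at most $3|U|$ of them.

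The number of qubits in $S'$ with at least $J-1$ local gates is then at most

$$\frac{6|U|}{J-1}\le\frac{36|S'|}{\varepsilon^2(J-1)}\le\frac{|S'|}2 .$$

Thus at least $\varepsilon\delta N/4$ qubits of $S'$ take part in at most $J$ gates during the window. Discard any that belong to the set chosen for the previous window. Classify the rest by

$$p=\lfloor t_u^-\rfloor\ \text{at the start},\qquad p'=\lceil t_u^-\rceil\ \text{at the end}.$$

There are at most $36L^2$ classes, and $(\varepsilon\delta N/4-n)/(36L^2)\ge n$. Choose a set $W$ of $n$ qubits from one class.

Every gate on $W$ stamped in $(p+1,p'-1)$ runs during the window, which gives condition (i). Applying (B1) at the boundary between two consecutive windows gives condition (ii).

By typicality, $p\le z+5L$ and $p'\ge z'-1$. So by (P4), a run of $K$ consecutive ordinary windows advances the position by at most $(2+\varepsilon)LK+6L$.

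### 5. Summation

Suppose there are $K_o$ ordinary windows and $K_w$ wide ones. There are at most $K_w+1$ maximal runs of ordinary windows, so

$$T-5L\le(2+\varepsilon)LK_o+2L^2(K_w+1).$$

Every window except the last has charge within 2 of its limit. Therefore

$$K_o\le1+\frac{B+N}{(2-4\varepsilon)\delta N-2},\qquad K_w\le1+\frac{B+N}{\delta L^3N-2}.$$

Substituting gives

$$T\le(1+O(\varepsilon))\,\frac{L(B+N)}{\delta N}+O(L^2).$$

Since $NT=(2+o(1))G$ and $N=o(G)$, we obtain $B\ge(2-O(\varepsilon))\delta G/L$. ∎

## Appendix C: Proofs of Corollary 2 and Theorem 3

### 1. Proof of Corollary 2

Every network operation holds a communication module of QPU 1 for time at least $k/2$. A remote gate holds one for time $\kappa$. Both lower bounds therefore follow from Theorem 2.

For the upper bound, run light-cone migration and perform the moves $n_c$ at a time. They take total time $(1+o(1))Bk/(2n_c)$.

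List scheduling runs unit jobs on $n_a$ machines in time at most their number divided by $n_a$, plus their depth [21]. Apply this to the two local phases of each epoch. By Eq. (A1) for one QPU, w.h.p. every unit stamp interval has depth $O(\ln N)$. There are $O(T)$ epochs, so the depths of all phases sum to $O(T\ln N)$. The local time is thus at most

$$G/n_a+O(G\ln N/N)=o(G/n_c).$$

Theorem 2(b) completes the proof. ∎

### 2. Proof of Theorem 3

Put $K=\lceil\ln P\rceil$, $\eta=3\ln K/\ln P$, and $y=(K+1)Q/N$. Divide the stamps into intervals of length $K^2$.

In one interval, a given set of $yN$ qubits spans a Poisson number of gates with mean at most $y^2K^2N$. The probability that some such set spans at least $(1+\eta)yN$ gates is at most

$$\Big[\frac ey\,(eyK^2)^{1+\eta}\Big]^{yN}=\big[O(1/K)\big]^{yN}.$$

So w.h.p., in every interval, every set of at most $(K+1)Q$ qubits spans at most $(1+\eta)(K+1)Q$ gates.

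Fix an execution and an interval $I$. Let $B_I$ count the moves that occur between two gates of $I$ on the moved qubit. These moves cut the qubits' gate sequences in $I$ into at most $N+B_I$ *stays*. From the first gate of a stay to its last, the qubit remains in one QPU. At most $Q$ stays are therefore active in a QPU at once.

In each QPU, order the stays by their start in the execution and group them $KQ$ at a time. This gives at most $P+(N+B_I)/(KQ)$ groups.

Assign each local gate of $I$ to the group that contains the later of its two stays. The earlier stay is either in the same group or is active when that group begins. The gates assigned to one group therefore lie within at most $(K+1)Q$ qubits. Hence the number of local gates in $I$ is at most

$$(1+\eta)(K+1)Q\Big(P+\frac{N+B_I}{KQ}\Big)=(1+O(\eta))B_I+O(KN).$$

Each move is counted for at most one interval. Summing over the $\lceil T/K^2\rceil$ intervals and adding the remote gates gives

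$$G\le(1+O(\eta))B+O(G/K).$$

Since $1/K=O(\eta)$ and $\eta=O(\ln\ln P/\ln P)$, the theorem follows. ∎
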